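\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof-claim}{\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\Ccal}{\mathcal{C}}

\title{On the optimal constant in Menger's theorem for long paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two vertices $s$ and $t$ of a graph or digraph and an integer $\ell\geq 2$, let $\nu$ be the maximum number of internally vertex-disjoint $(s,t)$-paths of length at least $\ell$, and let $\tau$ be the minimum number of vertices, other than $s$ and $t$, that meet all such paths. Montejano and Neumann-Lara proved in 1984 that $\tau\leq(3\ell-5)\nu$, and complete graphs show that the factor cannot be smaller than $\ell-1$. We determine the optimal factor for undirected graphs asymptotically: $\tau\leq(1+o(1))\ell\nu$, where the error term depends only on $\ell$. For arbitrary digraphs we lower the factor to $2\ell-2$. Both proofs reroute a maximum packing so that each of its paths has many disjoint ways of reaching $t$. Finally, we show that for acyclic digraphs the optimal factor is exactly $\ell-1$.
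\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $s$ and $t$ be distinct vertices of a graph or digraph $G$, and let $\ell\geq2$ be an integer. The \emph{packing number} $\nu_\ell(G,s,t)$ is the maximum number of internally vertex-disjoint $(s,t)$-paths of length at least $\ell$. The \emph{hitting number} $\tau_\ell(G,s,t)$ is the minimum size of a subset of $V(G)\setminus\{s,t\}$ meeting every such path. Clearly $\nu_\ell\leq\tau_\ell$, and Menger's theorem says that $\nu_2=\tau_2$. We study how far apart the two numbers can be for larger $\ell$.

Take a complete graph on $(k+1)(\ell-1)-1$ vertices and join $s$ and $t$ to all of them. Each path under consideration uses at least $\ell-1$ of these vertices, and any $\ell-1$ of them carry such a path. Hence $\nu_\ell=k$ and $\tau_\ell=(\ell-1)k$. A transitive tournament in place of the complete graph gives an acyclic digraph with the same two values.

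In the other direction, Montejano and Neumann-Lara~\cite{MN84} proved that $\tau_\ell\leq(3\ell-5)\nu_\ell$. Write $\rho(\ell)$ for the least real number such that $\tau_\ell\leq\rho(\ell)\,\nu_\ell$ in all undirected graphs, and $\vec\rho(\ell)$ for the corresponding number in digraphs. Then
\[
\ell-1\ \leq\ \rho(\ell)\ \leq\ \vec\rho(\ell)\ \leq\ 3\ell-5 .
\]
Hager~\cite{Hager86} sharpened the upper bound for $\ell=3$. We know of no improvement for general $\ell$, and the 1984 bound is still the one quoted by Heinlein and Ulmer~\cite{HU19}, who proved an analogue for edge-disjoint paths. The companion problem for paths of length \emph{at most} $\ell$ goes back to Lov\'asz, Neumann-Lara, and Plummer~\cite{LNP78}.

Similar gaps occur for other long objects. For paths of length at least $\ell$ that meet a prescribed set exactly in their two ends, Bruhn, Heinlein, and Joos~\cite{BHJ18} found either $k$ disjoint ones or a hitting set of size $4k\ell$, and they suggested that $k\ell$ should suffice. For cycles of length at least $\ell$, Mousset et al.~\cite{MNSW17} obtained the optimal order of magnitude $k\ell+k\log k$. Lo and Ma~\cite{LM26} recently proved, for large $\ell$, that $\ell$ vertices suffice when no two such cycles are disjoint, as had been conjectured in~\cite{BBR07}.

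\medskip

Our main result closes the gap for undirected graphs up to a lower-order term, for all values of the packing number.

\begin{theorem}\label{thm:undirected}
We have $\rho(\ell)=(1+o(1))\ell$. More precisely, there is an absolute constant $c$ such that, for every $\ell\geq 2$, every undirected graph $G$, and all distinct $s,t\in V(G)$,
\[
\tau_\ell(G,s,t)\ \leq\ \Big(\ell+\frac{c\,\ell}{(\log \ell)^{1/16}}\Big)\,\nu_\ell(G,s,t).
\]
\end{theorem}

The proof has two parts. In the first, we delete the first $\ell-1$ internal vertices of each path of a maximum packing, together with about $K$ further vertices per path. This leaves each path with $K$ disjoint ways of reaching $t$, which we call its \emph{columns}, unless the path can be completed within the part already cut off. By maximality, any surviving path of length at least $\ell$ must meet all $K$ columns of some member of the packing. In the second part, we show that one of the columns can be disposed of at a cost of $o(\ell)$ vertices. Otherwise there would be a path that collects its length by running along a few columns, and that meets fewer than $K$ of them.

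The first part is valid in digraphs, where it already gives the following improvement of the bound of~\cite{MN84} for every $\ell\geq4$.

\begin{theorem}\label{thm:directed}
For every $\ell\geq2$, every digraph $G$, and all distinct $s,t\in V(G)$, we have $\tau_\ell(G,s,t)\leq(2\ell-2)\,\nu_\ell(G,s,t)$.
\end{theorem}

Finally, in acyclic digraphs a greedy argument gives the exact answer.

\begin{theorem}\label{thm:acyclic}
For every $\ell\geq2$, every acyclic digraph $G$, and all distinct $s,t\in V(G)$, we have $\tau_\ell(G,s,t)\leq(\ell-1)\,\nu_\ell(G,s,t)$. Equality is attained for every $\ell$ and every value of the packing number.
\end{theorem}

We use three ideas from earlier work. Splitting a path into an initial segment that certifies its length and a remainder that is handled by flows is a device from algorithms for long paths; see Ara\'ujo et al.~\cite{ACMSS17}. Growing trees while pushing a linked separator forward comes from the proofs of the excluded forest theorem by Bienstock et al.~\cite{BRST91} and Diestel~\cite{Diestel95}, and was applied to packing and covering by Dujmovi\'c et al.~\cite{DJMM24}. Extracting ears that are in series, nested, or crossing is a standard step; see, for example, Huynh, Joos, and Wollan~\cite{HJW19}.

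\medskip
\noindent\textbf{Organization of the paper}. Section~\ref{sec:prelim} fixes the notation and restates the problem in terms of two vertex sets. Section~\ref{sec:directed} constructs the columns and proves Theorem~\ref{thm:directed}. Theorem~\ref{thm:undirected} is proved in Section~\ref{sec:undirected}, and Theorem~\ref{thm:acyclic} in Section~\ref{sec:acyclic}. Section~\ref{sec:conclusions} discusses what remains open.

\section{Preliminaries}
\label{sec:prelim}

\noindent\textbf{Graphs and paths}. All graphs and digraphs are finite. Paths in digraphs are directed, and a statement about digraphs applies to an undirected graph by replacing each edge with two opposite arcs. \emph{Disjoint} means vertex-disjoint, and we often identify a subgraph with its vertex set. A path with one vertex is \emph{trivial}. For vertex sets $A$ and $B$, an \emph{$(A,B)$-path} is a path whose first vertex is in $A$ and whose last vertex is in $B$. It may be trivial, and it may have other vertices in $A\cup B$.

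If $R$ is a subgraph of an undirected graph, an \emph{$R$-ear} is a path with two distinct ends in $R$, at least one internal vertex, and no internal vertex in $R$.

\medskip
\noindent\textbf{Long paths}. Put $m=\ell-1$. Delete $s$ and $t$, and let $A$ be the set of out-neighbors of $s$ and $B$ the set of in-neighbors of $t$ in what remains. The $(s,t)$-paths of length at least $\ell$ correspond to the $(A,B)$-paths with at least $m$ vertices.

From now on we work in this setting. The sets $A$ and $B$ are arbitrary, and a \emph{long path} is an $(A,B)$-path with at least $m$ vertices. We write $\nu(G)$ for the maximum number of disjoint long paths in $G$, and $\tau(G)$ for the minimum size of a set meeting all of them. In a subgraph, $A$ and $B$ are restricted to its vertex set.

A \emph{stem} is a path that starts in $A$ and has exactly $m$ vertices. Its last vertex is its \emph{tip}, and the other $m-1$ vertices form its \emph{body}. Every long path begins with a stem.

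\medskip
\noindent\textbf{Linkages}. A set $U$ is \emph{linked to $B$} if there are $|U|$ disjoint $(U,B)$-paths. Menger's theorem states that the maximum number of disjoint $(U,B)$-paths equals the minimum size of a set meeting all $(U,B)$-paths. We also need the following form of the augmentation property.

\begin{lemma}[Perfect~\cite{Perfect68}]\label{lem:perfect}
Let $U\subseteq W$ be vertex sets of a digraph. If $U$ is linked to $B$ and there are more than $|U|$ disjoint $(W,B)$-paths, then $U\cup\{u\}$ is linked to $B$ for some $u\in W\setminus U$.
\end{lemma}

\section{Hitting long paths in digraphs}
\label{sec:directed}

The goal of this section is to reduce the problem to digraphs with the following structure.

\begin{definition}
Let $K$ be a positive integer. A \emph{$K$-barrier} in a digraph $H$ is a family of disjoint paths ending in $B$, called \emph{columns}, partitioned into \emph{bundles} of exactly $K$ columns, such that every long path of $H$ meets all the columns of at least one bundle.
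\end{definition}

We first show how to give each path of a linkage many possible endings.

\begin{lemma}\label{lem:frame}
Let $K\geq1$, and let $\{u_1,\dots,u_k\}$ be linked to $B$ in a digraph $G$. There are disjoint vertex sets $T_1,\dots,T_k$, with union $T$, and a family of disjoint paths ending in $B$, partitioned into $\Ccal_1,\dots,\Ccal_k$ and with set of first vertices $Z$, such that for every $i$:
\begin{enumerate}[(i)]
\item $u_i\in T_i$, and every vertex of $T_i$ is reachable from $u_i$ in $G[T_i]$;
\item every path of $\Ccal_i$ starts in $T_i$ and has no other vertex in $T$;
\item every $(T,B)$-path meets $Z$;
\item $1\leq|\Ccal_i|\leq K$;
\item $|\Ccal_i|=K$ or $\Ccal_i$ contains a trivial path.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (i)--(iv) are satisfied by the sets $T_i=\{u_i\}$ and any linkage from $\{u_1,\dots,u_k\}$ to $B$. Among all choices satisfying (i)--(iv), take one with as many paths as possible and, subject to this, with as few vertices on the paths as possible. Suppose that (v) fails for some $i$. Take $C\in\Ccal_i$, and let $z$ and $v$ be its first and second vertices.

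Assume first that $Z\cup\{v\}$ is linked to $B$. Each path of such a linkage meets $Z\cup\{v\}$ only in its first vertex. By (iii), none of its other vertices is in $T$. Add $v$ to $T_i$ and use this linkage as the new family, assigning each path to the set $T_j$ in which it starts. Then (i)--(iv) still hold and there is one more path, a contradiction.

Otherwise, by Menger's theorem, a set $Y$ with $|Y|\leq|Z|$ meets every $(Z\cup\{v\},B)$-path. Hence $Y$ consists of exactly one vertex from each path of the family. Its vertex on $C$ is not $z$, because $Y$ meets $C-z$. For each $j$ and each path of $\Ccal_j$, add to $T_j$ the initial part of the path up to and including its vertex of $Y$, and shorten the path so that it starts at that vertex.

Conditions (i), (ii), and (iv) are preserved. To check (iii), suppose that a path from the enlarged set $T$ to $B$ avoids $Y$. If it starts in the old set $T$, then it contains a $(Z,B)$-path. If it starts at a newly added vertex, we can extend it backwards to $Z$ along the corresponding initial part. In both cases we get a walk from $Z$ to $B$ avoiding $Y$, which is impossible. Thus (i)--(iv) hold with the same number of paths and fewer vertices on them, again a contradiction.
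\end{proof}

\begin{proposition}\label{prop:barrier}
For every digraph $G$ and every $K\geq1$, there is a set $X$ of at most $(m-1+K)\nu(G)$ vertices such that $G-X$ has a $K$-barrier with at most $\nu(G)$ bundles.
\end{proposition}

\begin{proof}
Let $k=\nu(G)$, and take $k$ disjoint long paths. Let $S_1,\dots,S_k$ be the bodies of the stems with which they begin, and let $u_1,\dots,u_k$ be the tips. The tips are linked to $B$ in $G'=G-\bigcup_i S_i$. Apply Lemma~\ref{lem:frame} in $G'$, and put $X=Z\cup\bigcup_i S_i$. Then $|X|\leq(m-1+K)k$.

Let $Q$ be a long path of $G-X$. It ends in $B$ and avoids $Z$, so it avoids $T$ by (iii). Suppose that for every $i$ some path $C_i\in\Ccal_i$ is disjoint from $Q$. Following $S_i$, then a path in $G[T_i]$ from $u_i$ to the first vertex of $C_i$, and then $C_i$, we obtain a long path. These $k$ paths and $Q$ are pairwise disjoint, contradicting $k=\nu(G)$.

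Hence $Q$ meets every path of some $\Ccal_i$. This family has no trivial path, since $Q$ avoids $Z$. Therefore the families $\Ccal_i$ with no trivial path, each of which has size $K$ by (v), become the bundles of a $K$-barrier in $G-X$ once the first vertex of each path is removed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Apply Proposition~\ref{prop:barrier} with $K=m+1$, so that $|X|\leq2m\nu(G)$. Suppose that $G-X$ has a long path $Q$. It meets at least $m+1$ columns. Follow $Q$ until it meets its $m$-th distinct column for the first time, and then follow that column to $B$. The result is a path with at least $m$ vertices, hence a long path, that meets only $m$ columns. This contradicts the definition of a barrier. So $X$ meets every long path.
\end{proof}

\section{Hitting long paths in undirected graphs}
\label{sec:undirected}

The preceding proof gains one vertex of length for each column that is met. In an undirected graph we shall gain much more, and this allows $K$ to be far smaller than $m$.

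Throughout this section, $h$ is a positive integer and $b=\lceil m/h\rceil$. We use the following constants, which depend only on $h$:
\begin{gather*}
q=2h+3,\qquad e=q^3,\qquad \beta=4e^2,\qquad \gamma=h+\beta,\qquad p=2(\gamma+1)^2e,\\
\kappa=2(2p)^{\gamma+p},\qquad K=\gamma+p\kappa+1 .
\end{gather*}
We also put $r=4b+K$. Note that $p=O(h^{15})$, and so $\log K=O(h^{15}\log (h+1))$.

\subsection{Combining ears into a long path}

The next lemma produces a long path from many ears of $b$ vertices each, provided that each ear has its own exit to $B$.

\begin{lemma}\label{lem:zigzag}
Let $\Gamma$ be a connected subgraph of an undirected graph, containing a vertex of $A$, a path $R$, and disjoint $R$-ears $E_1,\dots,E_e$, each with at least $b$ vertices. Let $C_1,\dots,C_e$ be paths ending in $B$ such that $\emptyset\neq V(C_j)\cap V(\Gamma)\subseteq V(E_j)$ for every $j$. Then $\Gamma\cup C_j$ contains a long path for some $j$.
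\end{lemma}

\begin{proof}
We first find a path $P$ in $\Gamma$ containing $q$ of the ears. Order $R$ from left to right, and associate with each ear the interval of $R$ between its ends. If $q$ of these intervals are disjoint, obtain $P$ from $R$ by replacing them with their ears.

Otherwise some $q-1$ vertices meet all the intervals, so at least $q^2$ intervals have a common vertex. For these ears, all left ends precede all right ends. By the Erd\H{o}s--Szekeres theorem~\cite{ES35}, there are $q$ of them with left ends $x_1,\dots,x_q$ in increasing order and right ends $y_1,\dots,y_q$ in increasing or decreasing order. Let $P$ follow the first ear from $x_1$ to $y_1$, then $R$ to $y_2$, then the second ear to $x_2$, then $R$ to $x_3$, and so on.

Now take a shortest path $W$ in $\Gamma$ from $A$ to $P$, and let $v$ be its last vertex. At most one of the $q=2h+3$ ears contains $v$. Hence at least $h+1$ of the others lie on the same side of $v$ in $P$. Let $E_j$ be the $(h+1)$-th of them, counted from $v$. Follow $W$, and then this side of $P$ up to its first vertex in $C_j$. That vertex belongs to $E_j$, and no earlier vertex of our route is in $C_j$. We have traversed $h$ complete ears, hence at least $hb\geq m$ vertices. Continuing along $C_j$ to $B$ gives a long path.
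\end{proof}

\subsection{Finding a long path that meets few columns}

The following lemma is the core of the proof. Its hypothesis says that no column can be confined, by deleting $r$ vertices, to parts of the graph that meet few columns.

\begin{lemma}\label{lem:key}
Let $H$ be an undirected graph with a family of disjoint paths ending in $B$, called columns. Suppose that some component of $H$ contains both a vertex of $A$ and a column, and that
\begin{equation}\label{eq:rich}\tag{$*$}
\parbox{0.85\textwidth}{for every column $C$ and every set $Y$ of at most $r$ vertices, some component of $H-Y$ that meets $C$ meets at least $K$ columns.}
\end{equation}
Then $H$ has a long path that meets fewer than $K$ columns.
\end{lemma}

\begin{proof}
Suppose, for a contradiction, that every long path meets at least $K$ columns. We grow a path from $A$, always moving into a component that contains many columns, and then apply Lemma~\ref{lem:zigzag} to the parts of $H$ left behind.

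\medskip
\noindent\textbf{The exploration}. We maintain three objects:
\begin{itemize}
\item a path $S$ starting in $A$, whose intersection with each column is empty or a subpath of that column;
\item the tree $T$ formed by $S$ and all the columns that meet $S$;
\item a component $D$ of $H-V(T)$ containing a neighbor of the last vertex of $S$.
\end{itemize}
Every component $M$ of $H-V(T)$ contains each column that it meets. Its \emph{weight} $w(M)$ is the minimum of $\kappa$ and the number of columns it contains. Initially $S$ and $T$ are empty, and $D$ is a component of $H$ containing a column and a vertex $a\in A$. By \eqref{eq:rich} with $Y=\emptyset$, we have $w(D)=\kappa$.

A step goes as follows. Let $x$ be a neighbor in $D$ of the last vertex of $S$; in the first step, let $x=a$. If $x$ lies on a column, let $N$ be that column and call the step a \emph{column step}. Otherwise let $N$ be the trivial path $x$. Consider the pairs $(D',z)$ in which $D'$ is a component of $D-V(N)$ and $z\in V(N)$ has a neighbor in $D'$. Choose a pair with $w(D')$ maximum and, subject to this, with $z$ as far as possible from $x$ along $N$. Extend $S$ by the subpath of $N$ from $x$ to $z$, update $T$, and replace $D$ by $D'$.

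The other components of $D-V(N)$ are \emph{discarded}. They remain components of $H-V(T)$ from then on, because $T$ only grows inside $D$. A discarded component $M$ with $1\leq w(M)<\kappa$ is a \emph{pocket}. A column step is \emph{good} if the distance from $x$ to $z$ along $N$ exceeds $b$, and \emph{bad} otherwise. We stop as soon as there are at least $p$ pockets or $\beta$ bad steps.

\begin{claim}\label{claim:stops}
The exploration makes at most $\gamma$ column steps, and it can be continued until the stopping condition is met.
\end{claim}

\begin{proof-claim}
Suppose that a column step is about to be made after exactly $h$ good steps. Then $S$ has at least $hb\geq m$ vertices. Following $S$, and then the new column from $x$ to $B$, gives a long path. It meets at most $h+(\beta-1)+1=\gamma<K$ columns, a contradiction. Hence there are at most $h$ good steps, and at most $\gamma$ column steps in total.

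If $w(D)\geq2$ before a step, then $D-V(N)$ contains at least $w(D)-1\geq1$ columns, so the step can be made. Assume that we do not stop after it, and that $w(D')<w(D)$. Then $w(D')<\kappa$, so every other component of $D-V(N)$ containing a column is a pocket, and has at most $w(D')$ columns. In particular, the step is a column step or creates a pocket. As it creates fewer than $p$ pockets,
\[
w(D')\ \geq\ \frac{w(D)-1}{p}\ \geq\ \frac{w(D)}{2p}.
\]
Such a decrease occurs at most $\gamma+p$ times before we stop. So $w(D)\geq\kappa/(2p)^{\gamma+p}=2$ before every step. Since $D$ shrinks at each step, the stopping condition is eventually met.
\end{proof-claim}

From now on, $S$ and $T$ denote the final path and tree. The tree $T$ meets at most $\gamma$ columns and has at most $2\gamma+2$ leaves. We distinguish two cases.

\medskip
\noindent\textbf{Case 1: there are at least $p$ pockets}. Take $p$ pockets $M_1,\dots,M_p$, and a column $C_j$ in each $M_j$. There are more than $r$ disjoint paths from $C_j$ to $T$. Indeed, otherwise Menger's theorem gives a set $Y$ of at most $r$ vertices meeting all such paths. Every component of $H-Y$ meeting $C_j$ then lies in $M_j$ and meets fewer than $\kappa$ columns, contrary to \eqref{eq:rich}. We may assume that each of these paths meets $C_j$ only in its first vertex and $T$ only in its last vertex.

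We construct disjoint $T$-ears $E_1,\dots,E_p$ in this order, with the interior of $E_j$ in $M_j$. Among the paths from $C_j$ to $T$, fewer than $2p$ end at an end of an earlier ear. Since $r\geq b+2p$, at least $b+1$ other paths remain. Take the two of them whose first vertices are farthest apart on $C_j$, and join them along $C_j$. This gives an ear $E_j$ with at least $b$ vertices.

Any two vertices of $T$ lie on a path of $T$ between two leaves, and there are at most $\binom{2\gamma+2}{2}\leq2(\gamma+1)^2$ such paths. By the choice of $p$, one of them, say $R$, contains both ends of $e$ of our ears. Apply Lemma~\ref{lem:zigzag} to these ears and their columns $C_j$, with $\Gamma$ the union of $T$ and these ears. We obtain a long path whose vertices lie in $T\cup M_1\cup\dots\cup M_p$. It meets at most $\gamma+p\kappa<K$ columns, a contradiction.

\medskip
\noindent\textbf{Case 2: there are $\beta$ bad steps and fewer than $p$ pockets}. Number the bad steps $1,\dots,\beta$ in the order in which they were made. For the $j$-th one, let $C_j$ be its column, let $x_j$ be its vertex $x$, and let $T_j$ and $D_j$ be the tree and the component just before the step. Call a vertex of $C_j$ \emph{near} if its distance from $x_j$ along $C_j$ is at most $2b$, and \emph{far} otherwise. Let $F_j$ consist of the far vertices of $C_j$ and of the components of $D_j-V(C_j)$ that contain a neighbor of a far vertex.

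None of these components has maximum weight among the components of $D_j-V(C_j)$, since otherwise the step would have been good. Hence each of them was discarded, and is either a pocket or contains no column. It follows that the sets $C_j\cup F_j$ are pairwise disjoint, and that
\begin{equation}\label{eq:few}
T\cup F_1\cup\dots\cup F_\beta\ \text{ meets at most }\gamma+p\kappa<K\text{ columns.}
\end{equation}

\begin{claim}\label{claim:ears}
There are distinct vertices $y_j\in V(T_j)$, for $1\leq j\leq\beta$, and paths $E_j$ from $y_j$ to $S\cap C_j$, such that $E_j$ has at least $b$ internal vertices, all of them in $(C_j\cup F_j)\setminus S$.
\end{claim}

\begin{proof-claim}
Every neighbor of $F_j$ outside $F_j$ is a near vertex of $C_j$ or a vertex of $T_j$. Let $Y$ consist of the near vertices of $C_j$ and the neighbors of $F_j$ in $T_j$. Every component of $H-Y$ that meets $C_j$ lies in $F_j$, and so meets fewer than $K$ columns by \eqref{eq:few}. Thus $|Y|>r$ by \eqref{eq:rich}. There are at most $4b+1$ near vertices, so $F_j$ has at least $r-4b=K\geq\beta$ neighbors in $T_j$. We can therefore choose distinct such neighbors $y_1,\dots,y_\beta$.

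From $y_j$, go to a far vertex of $C_j$, either by an edge or through one of the components included in $F_j$. Then follow $C_j$ toward $x_j$ until the first vertex of $S$. As the step was bad, all of $S\cap C_j$ is within distance $b$ of $x_j$ along $C_j$. So this path $E_j$ uses at least $b$ vertices of $C_j$ outside $S$.
\end{proof-claim}

Form a graph on $\{1,\dots,\beta\}$ by joining $i$ and $j$ whenever $y_j\in C_i$. Each $j$ gives rise to at most one such edge, and then $i<j$. This graph is a forest, so it has an independent set $I$ of size at least $\beta/2=2e^2$.

For each $j\in I$, contract the path $S\cap C_j$ to a single vertex, still called $x_j$. We put the new vertex in $A$ (respectively $B$) if one of the contracted vertices was in $A$ (respectively $B$). A long path in the contracted graph yields a long path in $H$, on replacing each contracted vertex by a suitable subpath of $S\cap C_j$. We keep the same notation after the contraction. The paths $E_j$ with $j\in I$ are now pairwise disjoint, and $E_j$ joins $y_j$ to $x_j$. Moreover, $C_j$ meets $S$ only in $x_j$, and it is disjoint from $E_i$ for every $i\in I\setminus\{j\}$.

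For $y\in V(T)$, let $\pi(y)$ be the vertex of $S$ closest to $y$ in $T$. For each $v\in V(S)$, the set $\pi^{-1}(v)$ is the vertex set of a path of $T$ containing $v$: it is either $\{v\}$ or part of a column. Let $j\in I$. Since $y_j\in V(T_j)$, the vertex $\pi(y_j)$ precedes $x_j$ on $S$. By the choice of $I$, the set $\pi^{-1}(\pi(y_j))$ is disjoint from every $C_i$ with $i\in I$. Since $|I|\geq2e^2$, one of the following holds.
\begin{itemize}
\item There are $e$ indices $j\in I$ for which the vertices $\pi(y_j)$ are distinct. For these indices, extend $E_j$ along $T$ from $y_j$ to $\pi(y_j)$, and put $R=S$.
\item There is a vertex $v$ with $\pi(y_j)=v$ for at least $2e$ indices $j\in I$. Then some path $L$ in $\pi^{-1}(v)$ ending at $v$ contains $y_j$ for $e$ of these indices. Keep these indices, and let $R$ consist of $L$ followed by the part of $S$ after $v$.
\end{itemize}
In either case, the $e$ selected paths $E_j$ are disjoint $R$-ears. Let $\Gamma$ be their union with $R$ and $S$. It is connected and contains a vertex of $A$, and $\emptyset\neq V(C_j)\cap V(\Gamma)\subseteq V(E_j)$ for each selected $j$. Lemma~\ref{lem:zigzag} gives a long path. After undoing the contractions, we obtain a long path of $H$ whose vertices lie in $T\cup F_1\cup\dots\cup F_\beta$. By \eqref{eq:few}, this is the final contradiction.
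\end{proof}

\subsection{Removing the bundles one at a time}

We can now dispose of a barrier at a cost of $r$ vertices per bundle.

\begin{proposition}\label{prop:prune}
If an undirected graph $H$ has a $K$-barrier with $k$ bundles, then $\tau(H)\leq rk$.
\end{proposition}

\begin{proof}
We use induction on $k$. There is nothing to prove if $H$ has no long path, which includes the case $k=0$. Otherwise some component of $H$ contains a vertex of $A$ and a column. Every long path meets at least $K$ columns, so Lemma~\ref{lem:key} shows that \eqref{eq:rich} fails. Thus there are a column $C$ and a set $Y$ with $|Y|\leq r$ such that every component of $H-Y$ meeting $C$ meets fewer than $K$ columns.

No such component contains a long path. Hence every long path that avoids $Y$ also avoids $C$, and $\tau(H)\leq r+\tau(H-V(C))$. A long path of $H-V(C)$ cannot meet all the columns of the bundle containing $C$. So the other $k-1$ bundles form a $K$-barrier in $H-V(C)$, and the induction hypothesis applies.
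\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undirected}]
By Propositions~\ref{prop:barrier} and~\ref{prop:prune}, for every $h\geq1$ and every undirected graph $G$,
\[
\tau(G)\ \leq\ (m-1+K+r)\,\nu(G)\ \leq\ \Big(m+\frac{4m}{h}+2K+3\Big)\nu(G).
\]
For $m\geq2$, take $h=\lfloor(\log_2m)^{1/16}\rfloor$. Then $\log K=O(h^{15}\log (h+1))=o(\log m)$, so $K=m^{o(1)}$. The factor above is therefore $m+O\big(m/(\log m)^{1/16}\big)$. The case $m=1$ is Menger's theorem, and the lower bound $\rho(\ell)\geq\ell-1$ was given in Section~\ref{sec:intro}.
\end{proof}

\section{Hitting long paths in acyclic digraphs}
\label{sec:acyclic}

Barriers were needed above because a new stem may destroy the endings of the paths already chosen. In an acyclic digraph this can be avoided by choosing the stems in reverse topological order.

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Fix a topological ordering of $G$, and scan the vertices from last to first. We maintain two sets $U$ and $X$, both initially empty. When $u$ is scanned, we check whether $G-X$ contains a stem with tip $u$, and whether $U\cup\{u\}$ is linked to $B$ in $G-X$. If both conditions hold, we add $u$ to $U$ and the body of one such stem to $X$.

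All vertices of this body come before $u$, whereas no vertex of a path starting in $U\cup\{u\}$ comes before $u$. Hence, after each step, the chosen stems are disjoint and $U$ is linked to $B$ in $G-X$. The stems and the linkage combine into $|U|$ disjoint long paths. At the end of the scan we thus have $|U|\leq\nu(G)$ and $|X|=(m-1)|U|$.

Consider these final sets, and let $W$ consist of $U$ and the tips of all stems of $G-X$. Suppose that $G-X$ has more than $|U|$ disjoint $(W,B)$-paths. By Lemma~\ref{lem:perfect}, $U\cup\{u\}$ is linked to $B$ in $G-X$ for some $u\in W\setminus U$. When $u$ was scanned, the two maintained sets were subsets of $U$ and $X$. So both conditions held at that time, and $u$ would have been added to $U$, a contradiction.

By Menger's theorem, a set $Z$ with $|Z|\leq|U|$ meets every $(W,B)$-path of $G-X$. The $m$-th vertex of a long path of $G-X$ belongs to $W$, so every such path meets $Z$. Therefore $\tau(G)\leq|X|+|Z|\leq m\,\nu(G)$. The transitive tournaments of Section~\ref{sec:intro} attain equality.
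\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have determined the optimal constant in Menger's theorem for long paths asymptotically for undirected graphs, and exactly for acyclic digraphs. We have not determined it exactly for undirected graphs, and we know of no example with $\tau_\ell>(\ell-1)\nu_\ell$. The work of Lo and Ma~\cite{LM26} on cycles suggests that removing the error term may take considerable effort, even when $\nu_\ell=1$.

A more modest goal is an error term of the form $O(\ell^{1-\delta})$ for some $\delta>0$. This would follow from a version of Lemma~\ref{lem:key} in which $K$ is polynomial in $h$. In our proof, the exponential dependence arises only in Claim~\ref{claim:stops}, where each new pocket may take away a large fraction of the remaining columns.

For general digraphs, the bounds $\ell-1\leq\vec\rho(\ell)\leq2\ell-2$ still differ by a factor of two. The argument of Section~\ref{sec:undirected} traverses columns and ears in both directions, so it does not apply to them. It would be interesting to know whether $\vec\rho(\ell)=(1+o(1))\ell$ as well.

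\end{document}
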